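\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Riesz and reverse Riesz inequalities on (QD) manifolds]{A short proof of the Riesz and reverse Riesz inequalities on manifolds with quadratically decaying curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of He's theorems on manifolds with quadratically decaying Ricci curvature: the reverse Riesz, Hardy and weighted Sobolev inequalities, and the Lorentz endpoint estimate for the Riesz transform. The same argument gives his theorem on Grushin spaces. The starting point is the elementary bound $\|\Delta^{1/2}a\|_1\le 2|E|^{1/2}\|\nabla a\|_2$ for functions $a$ vanishing outside a set $E$. Lipschitz truncation turns it into the reverse inequality, and harmonic replacement turns it into the forward one. The kernel of the Riesz transform is never estimated.
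\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a connected, complete, non-compact Riemannian manifold with gradient $\nabla$ and Laplacian $\Delta\ge0$. We write $|E|$ for the volume of a set and $V(x,s)=|B(x,s)|$. Since $\|\nabla f\|_2=\|\Delta^{1/2}f\|_2$, one may ask with Strichartz \cite{Str} for which other exponents the Riesz inequality
\begin{equation}\tag{$\mathrm R_p$}\label{R}
\|\nabla\Delta^{-1/2}f\|_p\le C\|f\|_p,\qquad f\in C_c^\infty(M),
\end{equation}
and the reverse Riesz inequality
\begin{equation}\tag{$\mathrm{RR}_p$}\label{RR}
\|\Delta^{1/2}f\|_p\le C\|\nabla f\|_p,\qquad f\in C_c^\infty(M),
\end{equation}
are true. By duality, \eqref{R} implies $(\mathrm{RR}_{p'})$.

Coulhon and Duong \cite{CD} obtained \eqref{R} for $1<p\le2$ from the doubling property
\begin{equation}\tag{$\mathrm D_\mu$}\label{D}
V(x,R)\le C(R/s)^\mu V(x,s),\qquad 0<s\le R,
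\end{equation}
and the heat kernel bound
\begin{equation}\tag{UE}\label{UE}
e^{-t\Delta}(x,y)\le \frac{C}{V(x,\sqrt t)}\,e^{-c\,d(x,y)^2/t}.
\end{equation}
Both hypotheses have recently been removed \cite{CJLL}. The ranges that depend on the geometry are therefore $p>2$ for \eqref{R} and $p<2$ for \eqref{RR}. For instance, on $\R^n\#\R^n$ with $n\ge3$, \eqref{R} fails for $p\ge n$ \cite{CCH}.

Fix $o\in M$ and put $r(x)=d(o,x)$. Following Carron \cite{Car}, we consider the conditions
\begin{gather}
\mathrm{Ric}_x\ge-\delta^2(1+r(x))^{-2}\qquad\text{for all }x,\tag{QD}\label{QD}\\
V(o,r(x))\le C\,V(x,r(x)/2)\qquad\text{if }r(x)\ge1,\tag{VC}\label{VC}\\
V(o,R)\ge c\,(R/s)^\nu\,V(o,s)\qquad\text{if }0<s\le R.\tag{$\mathrm{RD}^o_\nu$}\label{RD}
\end{gather}
We also use his connectivity condition (RCE). It asks for finitely many ends and for a number $\theta\in(0,1)$ with the following property. Every $x$ with $R=r(x)\ge1$ is joined, by a path of length at most $R/\theta$ in $\{\theta R\le r\le R\}$, to the initial point of a geodesic ray contained in $\{r\ge R\}$.

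Under these four conditions, Carron proved \eqref{R} for $1<p<\nu$. He \cite[Theorem~1.1]{He} added the following endpoint estimate, in which $\|\cdot\|_{(p,q)}$ is the quasi-norm of the Lorentz space $L^{p,q}$.

\begin{theorem}\label{thm:end}
Let $M$ satisfy \eqref{QD}, \eqref{VC}, {\rm(RCE)} and \eqref{RD} with $\nu>2$. Then
\[
\|\nabla\Delta^{-1/2}f\|_{(\nu,\infty)}\le C\|f\|_{(\nu,1)},\qquad f\in C_c^\infty(M).
\]
\end{theorem}

The central result of \cite{He}, Theorem~1.2 there, relates \eqref{RR} to the Hardy inequality
\begin{equation}\tag{$\mathrm H_p$}\label{H}
\|f/r\|_p\le C\|\nabla f\|_p
\end{equation}
and to the weighted Sobolev inequality
\begin{equation}\tag{$\mathrm{WS}_p^\mu$}\label{WS}
\Big\|\frac{V(o,r)^{1/\mu}}{r}\,f\Big\|_{(p^*,p)}\le C\|\nabla f\|_p,\qquad p^*=\frac{\mu p}{\mu-p},
\end{equation}
both for $f\in C_c^\infty(M)$. It says that the three are equivalent in the range $1<p<\nu$. Theorem~1.3 of \cite{He} gives \eqref{RR} for $p\in(1,\nu)\cup[2,\infty)$ when $M$ also has bounded geometry. We obtain both results by proving the three inequalities outright.

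\begin{theorem}\label{thm:main}
Let $M$ satisfy \eqref{QD}, \eqref{VC}, {\rm(RCE)} and \eqref{RD} with $\nu>1$, and let $\mu$ be an exponent for which \eqref{D} holds. Then \eqref{H} and \eqref{WS} hold for $1<p<\nu$, and \eqref{RR} holds for $p\in(1,\nu)\cup[2,\infty)$.
\end{theorem}

The last result of \cite{He}, Theorem~1.4 there, concerns the Grushin operator
\[
L=\Delta_x+|x|^{2\beta}\Delta_y,\qquad \nabla_L=(\nabla_x,|x|^\beta\nabla_y),\qquad (x,y)\in\R^n\times\R^m,
\]
taken with its Friedrichs extension on $L^2(\R^{n+m})$. See \cite{He3} for later, sharp results on operators of this type.

\begin{theorem}\label{thm:gru}
Let $n\ge2$, $m\ge1$, $\beta>0$ and $f\in C_c^\infty(\R^{n+m})$. Then
\begin{align*}
\|L^{1/2}f\|_p&\le C\|\nabla_Lf\|_p&&\text{for }1<p<\infty,\\
\|\nabla_LL^{-1/2}f\|_p&\le C\|f\|_p&&\text{for }p\in(1,2]\cup(2,n).
\end{align*}
\end{theorem}

The proofs in \cite{He} split the Riesz kernel into three regions. They use gradient bounds for the heat kernel, the singular integral theory of \cite{ACDH,Car} near the diagonal, and an integration by parts called harmonic annihilation. Devyver and Russ \cite{DR} treat \eqref{RR} through a covering by remote balls, a Hardy inequality, and a localized form of the Calder\'on--Zygmund decomposition of \cite{AC}.

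The closest work is \cite[Theorem~A]{He2}. It shows that on any complete manifold $\|\nabla f\|_p$ and $\|\Delta^{1/2}f\|_p$ are comparable up to a term $\|f/\rho\|_p$, where $\rho$ is a curvature scale. Its proof goes through an adapted partition of unity, a local singular integral theorem, harmonic annihilation and the Hodge projection. We keep this formulation, and prove the cases we need in Propositions~\ref{prop:rev} and~\ref{prop:for} without any of those tools.

Our method rests on the inequality
\begin{equation}\label{key}
\|\Delta^{1/2}a\|_1\le 2\,|\{a\ne0\}|^{1/2}\,\|\nabla a\|_2 .
\end{equation}
The reason for it is simple. If $a\ge0$, then $\Delta^{1/2}a$ is non-positive where $a$ vanishes, and its integral is non-negative. So its negative part is controlled by its positive part, which lives on $\{a\ne0\}$. For $p<2$ we apply \eqref{key} to differences of Lipschitz truncations. For $p>2$ we apply it to test functions supported in a level set of a maximal function. The terms $\|f/\rho\|_p$ are then handled by a single potential estimate.

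The use of the sub-Markov property together with the locality of $\nabla$ was suggested by the obstacle decompositions of \cite{OSS,CJLL}, although we solve no obstacle problem. Lipschitz truncation goes back to \cite{AF}, and we use it in the form of \cite{Haj}; see \cite{BD} for related atomic decompositions. Comparison with harmonic functions is the method of \cite{CP,Shen,AC}.

\section{Preliminaries}\label{sec:pre}

We write $A\lesssim B$ for $A\le CB$, and $u_B=\fint_Bu$ for the mean of $u$ on a ball $B$. Functions are real valued. The uncentred maximal operator is $\cM$, and for a vector field $Z$ we put $\cM Z=\cM|Z|$.

We quote two global results.

\begin{theorem}[{\cite[Theorem~2.4]{Car}, \cite{Gri}}]\label{thm:geo}
The conditions \eqref{QD}, \eqref{VC} and {\rm(RCE)} imply \eqref{UE}, and \eqref{D} for some $\mu$.
\end{theorem}

\begin{theorem}[{\cite{CD}, \cite[Theorem~8.1]{RS}}]\label{thm:CD}
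On a manifold with \eqref{D} and \eqref{UE}, and on the Grushin space, \eqref{R} holds for $1<p\le2$. Hence \eqref{RR} holds for $2\le p<\infty$.
\end{theorem}

As in \cite{He}, Theorem~\ref{thm:CD} disposes of the classical ranges. It plays no part in the other ranges.

To treat both settings at once, let $X$ be either a manifold satisfying \eqref{QD}, \eqref{VC} and (RCE), or the Grushin space, where $\Delta,\nabla$ stand for $L,\nabla_L$. In both cases $X$ is doubling and has infinite volume. Let $W$ be the closure of $C_c^\infty(X)$ for the norm $\|u\|_2+\|\nabla u\|_2$. This is the domain of $\Delta^{1/2}$, and
\[
\langle\Delta^{1/2}u,\Delta^{1/2}w\rangle=\langle\nabla u,\nabla w\rangle,\qquad u,w\in W .
\]
If $u\in W$, then $u_\pm\in W$, and $\nabla u=0$ a.e.\ on $\{u=0\}$. The heat semigroup preserves positivity and contracts $L^1$. By subordination, so does $e^{-t\Delta^{1/2}}$.

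We set $\rho=(1+r)/10$ on the manifold and $\rho=|x|/10$ on the Grushin space. This function is $1$-Lipschitz and positive a.e. We need three further properties.
\begin{itemize}
\item[(L)] A bounded $\lambda$-Lipschitz function $u$ that vanishes outside a set of finite measure belongs to $W$, and $|\nabla u|\le\lambda$ a.e.
\item[(P)] If $B=B(z,s)$ with $s\le\rho(z)$, then $\fint_B|u-u_B|\lesssim s\fint_{2B}|\nabla u|$ for all $u\in W$.
\item[(G)] If $h$ is harmonic on such a ball, then $|\nabla h(z)|\lesssim s^{-1}\fint_B|h|$.
\end{itemize}

On the manifold, (L) follows from completeness, and \eqref{QD} gives $\mathrm{Ric}\ge-\delta^2s^{-2}$ on $5B$. Thus (P) is Buser's local Poincar\'e inequality \cite{Bus}. For (G), combine the Cheng--Yau estimate $|\nabla h(z)|\lesssim s^{-1}\sup_{B/2}|h|$ \cite{CY} with the Li--Schoen mean value inequality $\sup_{B/2}|h|\lesssim\fint_B|h|$ \cite{LS}. The Grushin space is checked in Section~\ref{sec:gru}.

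\section{An $L^1$ Estimate for the Square Root}

\begin{lemma}\label{lem:key}
If $a\in W$ vanishes outside a set $E$ of finite measure, then
\[
\|\Delta^{1/2}a\|_1\le2|E|^{1/2}\|\nabla a\|_2 .
\]
\end{lemma}

\begin{proof}
Suppose first that $a\ge0$, and note that $a\in L^1$. Put $w_t=t^{-1}(a-e^{-t\Delta^{1/2}}a)$. Positivity of the semigroup gives $w_t\le0$ outside $E$, and its contractivity on $L^1$ gives $\int w_t\ge0$. Therefore
\[
\|w_t\|_1\le2\int_E(w_t)_+\le2|E|^{1/2}\|w_t\|_2 .
\]
As $t\to0$, $w_t\to\Delta^{1/2}a$ in $L^2$, and Fatou's lemma gives the result.

In general, apply this to $a_+$ and $a_-$ with the disjoint sets $\{a>0\}$ and $\{a<0\}$. Add the two bounds and use the Cauchy--Schwarz inequality.
\end{proof}

\section{From Hardy to Reverse Riesz}

We first show that $\Delta^{1/2}f$ is controlled by any gradient of $f$ in the sense of Haj\l asz \cite{Haj}. This step uses no doubling and no curvature bound.

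\begin{lemma}\label{lem:haj}
Let $1<p<2$ and $f\in C_c^\infty(X)$. Suppose that $g:X\to[0,\infty]$ lies in $L^p$ and that
\begin{equation}\label{haj}
|f(x)-f(y)|\le d(x,y)\big(g(x)+g(y)\big),\qquad x\ne y .
\end{equation}
Then $\|\Delta^{1/2}f\|_p\le C_p\|g\|_p$.
\end{lemma}

\begin{proof}
For $\lambda>0$, the function $f$ is $2\lambda$-Lipschitz on $\{g\le\lambda\}$. Let $f_\lambda$ be a bounded $2\lambda$-Lipschitz extension of this restriction to $X$. When $f$ itself is $2\lambda$-Lipschitz we take $f_\lambda=f$.

Since $|\{g>\lambda\}|<\infty$, (L) gives $f_\lambda\in W$ and $|\nabla f_\lambda|\le2\lambda$. Moreover $\nabla f_\lambda=\nabla f$ a.e.\ on $\{g\le\lambda\}$. Letting $\lambda$ run through the positive rationals, we see that $|\nabla f|\le2g$ a.e. Hence $|\nabla f_\lambda|\le2\min(g,\lambda)$, and
\begin{equation}\label{good}
\|\Delta^{1/2}f_\lambda\|_2^2\le4\int\min(g,\lambda)^2 .
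\end{equation}

Next, $f-f_\lambda$ is the finite sum of the functions $a_j=f_{2^{j+1}\lambda}-f_{2^j\lambda}$, $j\ge0$. Each $a_j$ is $6\cdot2^j\lambda$-Lipschitz and vanishes outside $\{g>2^j\lambda\}$. By Lemma~\ref{lem:key},
\begin{equation}\label{bad}
\|\Delta^{1/2}(f-f_\lambda)\|_1\le12\sum_{j\ge0}2^j\lambda\,|\{g>2^j\lambda\}|\le24\int_{\{g>\lambda\}}g .
\end{equation}
Chebyshev's inequality, \eqref{good} and \eqref{bad} give
\[
|\{|\Delta^{1/2}f|>2\lambda\}|\le\frac4{\lambda^2}\int\min(g,\lambda)^2+\frac{24}\lambda\int_{\{g>\lambda\}}g .
\]
Integrate against $\lambda^{p-1}d\lambda$. The right-hand side becomes $\big(\frac4p+\frac4{2-p}+\frac{24}{p-1}\big)\|g\|_p^p$.
\end{proof}

\begin{proposition}\label{prop:rev}
For $1<p<2$ and $f\in C_c^\infty(X)$,
\[
\|\Delta^{1/2}f\|_p\lesssim\|\nabla f\|_p+\|f/\rho\|_p .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:haj} and the maximal theorem, it suffices to check \eqref{haj} for $g=C(\cM\nabla f+|f|/\rho)$, with $g=\infty$ where $\rho=0$. Let $s=d(x,y)$ and assume $\rho(x)\ge\rho(y)>0$.

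If $2s>\rho(x)$, then
\[
|f(x)-f(y)|\le2s\Big(\frac{|f(x)|}{\rho(x)}+\frac{|f(y)|}{\rho(y)}\Big).
\]

If $2s\le\rho(x)$, then $s\le\rho(y)$. So (P) applies to $B=B(x,2s)$, to $B'=B(y,s)\subset B$, and to all smaller concentric balls. Telescoping over dyadic radii gives
\[
|f(x)-f_B|\lesssim s\,\cM\nabla f(x),\qquad |f(y)-f_{B'}|\lesssim s\,\cM\nabla f(y).
\]
Finally, doubling and (P) give $|f_{B'}-f_B|\lesssim\fint_B|f-f_B|\lesssim s\,\cM\nabla f(x)$.
\end{proof}

\section{Hardy and Weighted Sobolev Inequalities}

Both inequalities come from the potential
\[
\cI g(x)=\int_0^\infty\Big(\fint_{B(x,s)}|g|\Big)\,ds .
\]
The next lemma is Hedberg's argument \cite{Hed}, which is used in the same way in \cite[Section~5]{He}. We put $v(x)=V(o,r(x))$.

\begin{lemma}\label{lem:pot}
Let $M$ satisfy \eqref{D} and \eqref{RD} with $\nu>1$. For $1<p<\nu$,
\begin{equation}\label{pot1}
\|r^{-1}\cI g\|_p+\|v^{1/\mu}r^{-1}\cI g\|_{(p^*,p)}\lesssim\|g\|_p .
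\end{equation}
At the endpoint,
\begin{equation}\label{pot2}
\|r^{-1}\cI g\|_{(\nu,\infty)}\lesssim\|g\|_{(\nu,1)} .
\end{equation}
\end{lemma}

\begin{proof}
Note that $\nu\le\mu$. Also $|\{v<t\}|\lesssim t$, so $v^{-1/q}\in L^{q,\infty}$ for every $q>0$. Fix $x\ne o$ and write $r=r(x)$, $v=v(x)$. For $s\ge r$, the volumes $V(x,s)$ and $V(o,s)$ are comparable. Hence
\[
V(x,\sigma r)\gtrsim\sigma^\mu v\quad(\sigma\le1),\qquad V(x,\sigma r)\gtrsim\sigma^\nu v\quad(\sigma\ge1).
\]
Put $a=\cM g(x)$ and $b=\|g\|_pv^{-1/p}$. The mean of $|g|$ on $B(x,\sigma r)$ is at most $a$. By H\"older's inequality it is also at most $\|g\|_pV(x,\sigma r)^{-1/p}$. Therefore
\[
r^{-1}\cI g(x)\lesssim\int_0^1\min(a,b\sigma^{-\mu/p})\,d\sigma+b\int_1^\infty\sigma^{-\nu/p}d\sigma
\lesssim\min\big(a,\,a^{1-p/\mu}b^{p/\mu}\big)+b .
\]
In particular,
\begin{align*}
r^{-1}\cI g&\lesssim\cM g+\|g\|_p\,v^{-1/p},\\
v^{1/\mu}r^{-1}\cI g&\lesssim(\cM g)^{p/p^*}\|g\|_p^{p/\mu}+\|g\|_p\,v^{-1/p^*}.
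\end{align*}
So these sublinear operators are of weak type $(p,p)$ and $(p,p^*)$ respectively, for every $p\in(1,\nu)$. Marcinkiewicz interpolation \cite[Theorem~1.4.19]{Gra} gives \eqref{pot1}.

For \eqref{pot2}, put $V_k=V(o,2^kr)$. By \eqref{RD}, $V_k/V_j\gtrsim2^{\nu(k-j)}$ for $k\ge j$. Thus, for a set $E$ of finite measure,
\[
\frac1r\int_r^\infty\Big(\fint_{B(x,s)}\mathbf 1_E\Big)ds
\lesssim\sum_{k\ge0}\Big(\frac{V_k}v\Big)^{1/\nu}\min\Big(1,\frac{|E|}{V_k}\Big)\lesssim\Big(\frac{|E|}v\Big)^{1/\nu}.
\]
In the last step we summed two geometric series, over $V_k\le|E|$ and over $V_k>|E|$. Take $E=\{|g|>t\}$ and integrate in $t$. The radii $s<r$ contribute at most $\cM g$, so
\[
r^{-1}\cI g\lesssim\cM g+\|g\|_{(\nu,1)}\,v^{-1/\nu}.
\]
This proves \eqref{pot2}.
\end{proof}

We now chain balls along a curve that runs to infinity, in the manner of \cite{HK}. Hardy inequalities in this setting were obtained in \cite{Min,DR} by gluing local Poincar\'e inequalities.

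\begin{lemma}\label{lem:chain}
If $M$ satisfies \eqref{QD}, \eqref{VC} and {\rm(RCE)}, then $|f|\lesssim\cI(\nabla f)$ pointwise for all $f\in C_c^\infty(M)$.
\end{lemma}

\begin{proof}
Each $x$ is the initial point of a unit speed curve $\gamma:[0,\infty)\to M$ with $\rho(\gamma(t))\ge ct$, where $c\in(0,1)$ does not depend on $x$. If $r(x)<1$, any ray from $x$ will do. If $R=r(x)\ge1$, follow the path given by (RCE) and then the ray $\tau$. On the path, $r\ge\theta R\ge\theta^2t$. On the ray, $r(\tau(t'))\ge\max(R,t'-R)$, while $t\le R/\theta+t'$. Hence $t\le(2+1/\theta)\,r(\gamma(t))$ there.

For $k\in\mathbb Z$, put $t_k=(1+c/2)^k$ and $B_k=B(\gamma(t_k),ct_k)$. These balls satisfy (P), and $\frac12B_k\subset B_k\cap B_{k+1}$. Moreover $2B_k\subset B(x,3t_k)$, and these two balls have comparable volumes. The means $f_{B_k}$ tend to $f(x)$ as $k\to-\infty$. They tend to $0$ as $k\to+\infty$, because $|B_k|\to\infty$. By (P) and doubling,
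\[
|f(x)|\le\sum_k|f_{B_k}-f_{B_{k+1}}|\lesssim\sum_kt_k\fint_{B(x,3t_k)}|\nabla f|\lesssim\cI(\nabla f)(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:chain} and \eqref{pot1} give \eqref{H} and \eqref{WS} for $1<p<\nu$. Since $\rho\ge r/10$, Proposition~\ref{prop:rev} and \eqref{H} give \eqref{RR} for $1<p<\min(2,\nu)$. The range $p\ge2$ is Theorem~\ref{thm:CD}.
\end{proof}

\section{Endpoint Estimate for the Riesz Transform}

We return to the space $X$ and use Lemma~\ref{lem:key} in dual form.

\begin{proposition}\label{prop:for}
For $2<p<\infty$ and $u\in W$,
\[
\|\nabla u\|_p\lesssim\|\Delta^{1/2}u\|_p+\|u/\rho\|_p .
\]
The same holds with $L^{p,\infty}$ in place of $L^p$ in all three terms.
\end{proposition}

\begin{proof}
For a function or vector field $w$, put $N(w,\lambda)=\|(|w|-\lambda)_+\|_2$. Since $\cM w\le\lambda+\cM(|w|-\lambda)_+$, the maximal theorem gives
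\begin{equation}\label{NM}
N(\cM w,\lambda)\lesssim N(w,\lambda).
\end{equation}
Let $f=\Delta^{1/2}u$ and fix $\lambda,\epsilon>0$. The constants in Steps 1 and 2 do not depend on $u$, $\lambda$ or $\epsilon$.

\emph{Step 1. Harmonic replacement.} The set $\Omega=\{\cM\nabla u>\lambda\}$ is open, and \eqref{NM} gives
\[
\lambda|\Omega|^{1/2}\lesssim N(\nabla u,\lambda/2)<\infty .
\]
Let $Z$ be the orthogonal projection of $\nabla u$ onto the $L^2$ closure of $\{\nabla\psi:\psi\in C_c^\infty(\Omega)\}$. For such $\psi$, the inequality $|f|\le(|f|-\epsilon\lambda)_++\epsilon\lambda$ and Lemma~\ref{lem:key} give
\[
|\langle\nabla u,\nabla\psi\rangle|=|\langle f,\Delta^{1/2}\psi\rangle|\le\big(N(f,\epsilon\lambda)+2\epsilon\lambda|\Omega|^{1/2}\big)\|\nabla\psi\|_2 .
\]
Hence
\begin{equation}\label{Z}
\|Z\|_2\lesssim N(f,\epsilon\lambda)+\epsilon N(\nabla u,\lambda/2).
\end{equation}

\emph{Step 2. A pointwise bound.} We claim that, for some constant $K\ge1$,
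\begin{equation}\label{point}
|\nabla u|\le K\big(\lambda+\cM Z+\cM(u/\rho)\big)\qquad\text{a.e.}
\end{equation}
Outside $\Omega$ we have $|\nabla u|\le\lambda$ a.e. Let $x\in\Omega$ with $\rho(x)>0$, and put
\[
s=\min\big(\rho(x),d(x,X\setminus\Omega)\big),\qquad B=B(x,s)\subset\Omega .
\]
Choose $\psi_k\in C_c^\infty(\Omega)$ with $\nabla\psi_k\to Z$ in $L^2$. By (P), the functions $\psi_k-(\psi_k)_B$ converge in $L^1(B)$. Their limit $\phi$ satisfies $\nabla\phi=Z$ on $B$ and $\fint_B|\phi|\lesssim s\,\cM Z(x)$.

The field $Y=\nabla u-Z$ is orthogonal to the gradients of test functions in $B$, so $u-\phi$ is harmonic on $B$. In particular $Y$ has a continuous representative on $\Omega\cap\{\rho>0\}$. For this representative and any constant $c$, (G) applied to $u-\phi-c$ gives
\[
|Y(x)|\lesssim\frac1s\fint_B|u-c|+\cM Z(x).
\]
If $s=\rho(x)$, take $c=0$. Since $\rho\le2s$ on $B$, the first term is at most $2\cM(u/\rho)(x)$. Otherwise $2B$ meets $X\setminus\Omega$, so $\fint_{2B}|\nabla u|\le\lambda$. Then take $c=u_B$; by (P), the first term is $\lesssim\lambda$. As $|Z|\le\cM Z$ a.e., \eqref{point} follows.

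\emph{Step 3. Absorption.} By \eqref{point},
\[
(|\nabla u|-2K\lambda)_+\le K\cM Z+K\big(\cM(u/\rho)-\lambda\big)_+ .
\]
Taking $L^2$ norms and using \eqref{NM} and \eqref{Z}, we obtain
\begin{equation}\label{gl}
N(\nabla u,2K\lambda)^2\lesssim\epsilon^2N(\nabla u,\lambda/2)^2+N(f,\epsilon\lambda)^2+N(u/\rho,\lambda)^2 .
\end{equation}
For $p>2$ we have
\[
\int_0^\infty N(w,\lambda)^2\lambda^{p-3}d\lambda=c_p\|w\|_p^p,\qquad
\sup_{\lambda>0}\lambda^{p-2}N(w,\lambda)^2\simeq\|w\|_{(p,\infty)}^p .
\]
The first formula is Fubini's theorem. The second follows from
\[
\lambda^2|\{|w|>2\lambda\}|\le N(w,\lambda)^2=2\int_\lambda^\infty(t-\lambda)\,|\{|w|>t\}|\,dt .
\]

Put $J_T=\int_0^TN(\nabla u,\lambda)^2\lambda^{p-3}d\lambda$. This is finite, because $N(\nabla u,\lambda)\le\|\nabla u\|_2$. Integrating \eqref{gl} against $\lambda^{p-3}d\lambda$ over $(0,T)$ gives
\[
J_T\le J_{2KT}\le C\epsilon^2J_T+C_\epsilon\big(\|f\|_p^p+\|u/\rho\|_p^p\big),
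\]
with $C$ independent of $\epsilon$ and $T$. Choose $\epsilon$ with $C\epsilon^2\le1/2$, and let $T\to\infty$. For the weak norms, argue in the same way with $J_T=\sup_{\lambda<T}\lambda^{p-2}N(\nabla u,\lambda)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
Let $f\in C_c^\infty(M)$ and
\begin{equation}\label{u}
u=\Delta^{-1/2}f=\int_0^\infty e^{-t\Delta}f\,\frac{dt}{\sqrt{\pi t}} .
\end{equation}
By \eqref{UE} and \eqref{RD}, $\|e^{-t\Delta}f\|_2=O(t^{-\nu/4})$ as $t\to\infty$. Since $\nu>2$, the integral converges in $L^2$. By the spectral theorem, $u\in W$ and $\Delta^{1/2}u=f$.

Splitting $M$ into dyadic annuli and using \eqref{UE} and \eqref{D}, we get
\[
|e^{-t\Delta}f(x)|\lesssim\sum_{j\ge0}2^{j\mu}e^{-c4^j}\fint_{B(x,2^j\sqrt t)}|f| .
\]
Integration against $dt/\sqrt t$ gives $|u|\lesssim\cI f$. By Proposition~\ref{prop:for} and \eqref{pot2},
\[
\|\nabla u\|_{(\nu,\infty)}\lesssim\|f\|_{(\nu,\infty)}+\|r^{-1}\cI f\|_{(\nu,\infty)}\lesssim\|f\|_{(\nu,1)} .\qedhere
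\]
\end{proof}

With \eqref{pot1} in place of \eqref{pot2}, the last line also reproves Carron's theorem that \eqref{R} holds for $2<p<\nu$.

\section{Riesz and Reverse Riesz Inequalities on Grushin Spaces}\label{sec:gru}

\subsection{The geometry}
We equip $\R^{n+m}$ with Lebesgue measure and the distance
\[
d(\xi,\eta)=\sup\{\psi(\xi)-\psi(\eta):\psi\in W^{1,\infty},\ |\nabla_L\psi|\le1\}.
\]
By \cite[Section~5]{RS}, this space is doubling, and $d$ has the same open sets and the same bounded sets as the Euclidean distance. The function $|x|$ is $1$-Lipschitz for $d$. A ball with centre $(x,y)$ and radius less than $|x|$ is a ball of the smooth metric $dx^2+|x|^{-2\beta}dy^2$ on $\{x\ne0\}$.

Consider the maps $(x,y)\mapsto(tUx,t^{1+\beta}y+y_0)$, where $t>0$, $U\in O(n)$ and $y_0\in\R^m$. They multiply $d$ and $\rho$ by $t$, and they leave (P) and (G) invariant. So it suffices to check (P) and (G) at one centre with $|x|=1$, for $s\le1/10$. On the ball of radius $1/2$ about this point, the metric is comparable to the Euclidean one and $L$ is uniformly elliptic with smooth coefficients. There (P) and (G) are the classical local estimates.

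For (L), let $u$ be as in that statement. On $\{x\ne0\}$ it is locally Lipschitz with $|\nabla_Lu|\le\lambda$, so $u$ and $\nabla_Lu$ are in $L^2$. Cutting off with Lipschitz functions of $d(0,\cdot)$, we may assume that $u$ has compact support. Since $n\ge2$, there are Lipschitz functions $0\le\chi_k\le1$ on $\R^n$ that vanish near $0$, tend to $1$ a.e., and satisfy $\|\nabla\chi_k\|_{L^2(\R^n)}\to0$. Then $\chi_k(x)u\in W$, and $\chi_k(x)u\to u$ in the norm of $W$.

Thus Propositions~\ref{prop:rev} and~\ref{prop:for} apply with $\rho=|x|/10$. In view of Theorem~\ref{thm:CD}, two ranges of Theorem~\ref{thm:gru} remain.

\subsection{The reverse inequality for $1<p<2$}
Since $p<n$, the Euclidean Hardy inequality in $x$, integrated over $y$, gives
\[
\|f/|x|\|_p\le\frac p{n-p}\|\nabla_xf\|_p\le\frac p{n-p}\|\nabla_Lf\|_p .
\]
Proposition~\ref{prop:rev} now yields $\|L^{1/2}f\|_p\lesssim\|\nabla_Lf\|_p$.

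\subsection{The Riesz transform for $2<p<n$}
Write $[w]_q(x)=\|w(x,\cdot)\|_{L^q(\R^m)}$. For each $x$, the operator $e^{-t|x|^{2\beta}\Delta_y}$ is convolution in $y$ with a probability measure, so it does not increase $[w]_q$. By Minkowski's inequality, $[e^{-t\Delta_x}w]_q\le e^{-t\Delta_x}[w]_q$.

The operator $L$ is the form sum of $\Delta_x$ and $|x|^{2\beta}\Delta_y$. Indeed, $C_c^\infty$ is a core for the sum of the two forms: cut off with $\chi(x/R,y/R^{1+\beta})$, mollify in $y$, and then mollify in $x$. The Trotter--Kato formula \cite{Kato} therefore gives
\[
e^{-tL}f=\lim_{k\to\infty}\big(e^{-(t/k)\Delta_x}e^{-(t/k)|x|^{2\beta}\Delta_y}\big)^kf\qquad\text{in }L^2 .
\]
By Fatou's lemma along a subsequence,
\begin{equation}\label{dom}
[e^{-tL}f]_q\le e^{-t\Delta_x}[f]_q,\qquad 1\le q<\infty .
\end{equation}

Let $f\in C_c^\infty(\R^{n+m})$, and define $u=L^{-1/2}f$ by \eqref{u}. With $q=2$, \eqref{dom} gives $\|e^{-tL}f\|_2=O(t^{-n/4})$. As $n>2$, we have $u\in W$ and $L^{1/2}u=f$. With $q=p$, it gives
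\[
[u]_p\le\Delta_x^{-1/2}[f]_p\lesssim\cI[f]_p ,
\]
where $\cI$ is the potential of $\R^n$. Applying \eqref{pot1} on $\R^n$, with $\mu=\nu=n$, we find $\|u/|x|\|_p\lesssim\|f\|_p$. Proposition~\ref{prop:for} then gives $\|\nabla_LL^{-1/2}f\|_p\lesssim\|f\|_p$. This completes the proof of Theorem~\ref{thm:gru}.\qed

\end{document}
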